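\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fL}{\mathfrak L}
\newcommand{\om}{\boldsymbol\omega}
\newcommand{\omim}{\om_{\rm im}}
\newcommand{\omre}{\om_{\rm re}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\DR}{\operatorname{DR}}
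\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global Lagrangian distributions on Artin stacks]{Global Lagrangian distributions on derived Artin stacks with shifted symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} It is shown that a $-2$-shifted symplectic derived Artin stack over $\C$, with affine diagonal and a separated, second countable good moduli space, has a global negative definite Lagrangian distribution over $\R$ if and only if its stabilizers act on the obstruction spaces through finite groups. The condition fails for the stack of perfect complexes on every projective Calabi--Yau $4$-fold. On quotients of quasi-projective schemes the obstruction disappears after reduction to a maximal compact subgroup. For separated schemes of finite type and a shift $n<0$, real Lagrangian distributions always exist precisely when $n\equiv1,2\pmod 4$.
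\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background} Moduli of sheaves on a Calabi--Yau $d$-fold carry $(2-d)$-shifted symplectic forms \cite{PTVV}. Following an observation of Pantev \cite{P14}, one looks for Lagrangian distributions on such spaces in order to present them as critical loci of shifted potentials. The local problem is governed by the Darboux theorems of \cite{BBJ}, \cite{Park}.

Borisov, Katzarkov, Sheshmani and Yau \cite{BKSY1} solved the global problem for $-2$-shifted symplectic derived schemes $(\bS,\om)$ whose space of points is Hausdorff and second countable. They work on the underlying real dg manifold $\bS^\infty$, with purely derived foliations that are Lagrangian for the imaginary part $\omim$ and negative definite for the real part $\omre$. Their main theorem says that these form a soft sheaf, and hence exist globally. They name the stack of perfect complexes on a Calabi--Yau $4$-fold as the goal, and leave general Artin stacks as an open problem.

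\subsection*{Main results} We determine how far this theorem extends, in the direction of stacks and in the direction of other shifts. Below ``Lagrangian'' refers to $\omim$ and ``negative definite'' to $\omre$. The main result is Thm.\ \ref{Main}.

\begin{theo} Let $m>0$ be odd, and let $(\bS,\om)$ be a $-2m$-shifted symplectic derived Artin stack over $\C$. Suppose that its classical truncation has affine diagonal and a separated good moduli space, whose space $\cM$ of complex points is second countable. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item At every closed point $x$ the group $\Aut(x)$ acts on $H^m(\bT_\bS|_x)$ through a finite group.
\item $\bS^\infty$ has a negative definite Lagrangian distribution.
\item There is a negative definite Lagrangian fibration $\bS^\infty\to\bY$ that is an equivalence on classical points, where $\bY$ is a derived smooth Artin stack of tangent amplitude $[-1,m]$.
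\end{enumerate}
If they hold, the strict negative definite distributions on an atlas (Def.\ \ref{DefStrict}) form a soft sheaf on $\cM$, and each of its global sections defines a fibration as in (c).
\end{theo}

Condition (a) is automatic for schemes and for separated Deligne--Mumford stacks. For schemes and $m=1$ we recover the existence theorem of \cite{BKSY1}. We do not assume that $\bS$ is a global quotient, or quasi-compact. The implication (b)$\Rightarrow$(a) holds on every Artin stack, while the converse fails without separatedness (Example \ref{Doubled}). Our softness statement concerns actual sub-complexes on an atlas. We make no claim about the sheaf of equivalence classes of all distributions on a stack.

When (a) fails there is a substitute, which needs neither stability nor a moduli space (Thm.\ \ref{Compact}).

\begin{theo} Let $m>0$ be odd and let $\bS=[R/G]$ be $-2m$-shifted symplectic, where $G$ is reductive and the truncation of $R$ is equivariantly quasi-projective. Let $K\subseteq G$ be a maximal compact subgroup. Then $[R^\infty/K]$ has an isotropic fibration whose relative tangent complex is a negative definite Lagrangian in the pull-back of $\bT_\bS$.\end{theo}

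Finally we settle the existence question for every negative shift (Thm.\ \ref{Shifts}).

\begin{theo} Let $n<0$. If $n\equiv1$ or $2\pmod4$, then $\bS^\infty$ has a Lagrangian fibration for every separated $n$-shifted symplectic derived scheme $\bS$ of finite type. If $n\equiv0$ or $3\pmod 4$, there is such an $\bS$, with projective truncation, for which $\bS^\infty$ has no Lagrangian distribution.\end{theo}

\subsection*{Applications} Let $X$ be a smooth projective Calabi--Yau $4$-fold. The full stack of perfect complexes on $X$ never has a negative definite Lagrangian distribution (Cor.\ \ref{Perf}). A stack of Gieseker semistable sheaves has one exactly when $\Ext^2(\cF',\cF'')=0$ for all of its points of the form $\cF'\oplus\cF''$ (Cor.\ \ref{Semistable}). On the other hand, the second theorem applies to every bounded family of sheaves, unstable ones included, once the spaces $H^0(\cF(k))$, $k\gg0$, are equipped with Hermitian metrics. The third theorem includes $n=-3$, the shift of Calabi--Yau $5$-folds.

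\subsection*{Previous results} The closest work is \cite{BKSY1} and its sequel \cite{BKSY2}, which treats the stable loci of derived $Quot$-stacks by reduction to the case of schemes. Earlier, Borisov and Joyce \cite{BJ} attached a derived manifold to a $-2$-shifted symplectic scheme and predicted that it is the base of a Lagrangian fibration. Karpov \cite{Ka} has extended their construction to analytic spaces.

From \cite{BJ} we take the shape of the atlases, the negativity condition on cocycles in a non-minimal chart, and the idea that this condition keeps the zero locus unchanged. From \cite{BKSY1} we take the use of soft sheaves and the observation that non-degeneracy can be read off cohomology. The primitive of $\om$ in Prop.\ \ref{Quadratic} comes from \cite{BBJ}. Prop.\ \ref{Affine} is a variant of Jouanolou's device \cite{Jou}, and Example \ref{Three} is a shifted version of an example of Joyce \cite{Joy}.

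The new difficulty on Artin stacks is that the generating bundles of a chart have no invariant metrics, even when (a) holds. We deal with it by proving softness separately on each stratum where the dimension of $H^m(\bT_\bS)$ is constant.

\subsection*{Contents of the paper} Section \ref{S1} gives the definitions and the obstruction coming from stabilizers. Section \ref{S2} proves softness on one equivariant chart. In Section \ref{S3} we glue the charts and prove the main theorem. Section \ref{S4} treats compact subgroups, and Section \ref{S5} the remaining shifts.

\subsection*{Notation} Derived schemes and Artin stacks over $\C$ are locally of finite presentation, and the truncation $t_0\bS$ is an ordinary algebraic stack. Dg algebras are non-positively graded, with differential $\delta$, and $d$ is the de Rham differential. A quadratic form and its polarization have the same name. In Sections \ref{S1}--\ref{S4}, unless stated otherwise, $n=-2m$ with $m>0$ odd. Then $\om$ induces a non-degenerate complex quadratic form $q_x$ on $H_x:=H^m(\bT_\bS|_x)$. We put $h(x):=\dim_\C H_x$.

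\section{Lagrangian distributions and stabilizers}\label{S1}

In this section we fix the setting over $\R$ and find a necessary condition for the existence of negative definite distributions.

\subsection{Distributions and fibrations}

We use derived smooth stacks modelled on dg $C^\infty$-rings \cite{CR}, \cite{Nu}, \cite{Pr}. The stack $\bS^\infty$ is the sheafification of $\cA\mapsto\bS(\cA\otimes_\R\C)$. This construction preserves fibre products and smooth atlases. For an almost free dg algebra it amounts to regarding the generating bundles as real smooth bundles, as in \cite[\S4]{BKSY1}. The groupoid of classical points of $\bS^\infty$ is $\bS(\C)$, and its tangent complex $\bT$ is the pull-back of $\bT_\bS$ with scalars restricted to $\R$.

We will use the inverse function theorem (\cite{BLX}, \cite{Nu}): a morphism of derived manifolds is a local equivalence near a classical point where its relative tangent complex is acyclic, and a submersion near a point where this complex has cohomology only in degree $0$.

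For a morphism $f$ we write $\DR(f)=\prod_p\Omega^p_f[-p]$ for the derived global sections of the relative de Rham complex, and $F^2\DR(f)$ for the part with $p\geq2$. These complexes are functorial for commutative squares, satisfy descent, and are linear over functions on the target. A homotopically closed relative $2$-form of degree $n$ is a cocycle of total degree $n+2$ in $F^2\DR(f)$.

Let $n<0$ be arbitrary for the moment. An integrable distribution with an isotropic structure (\cite{BKSY1}, \cite{BKSY2}) has an underlying perfect complex $\cL$, an anchor $\cL\to\bT$, and a null-homotopy of the pairing that $\omim$ induces on $\cL$. It is \emph{Lagrangian} if
\begin{equation}\label{Fibre}\cL\longrightarrow\bT\longrightarrow\cL^\vee[n]\end{equation}
is a fibre sequence. Our non-existence results use only these linear data. Our existence results produce distributions of the following special kind.

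\begin{definition} An \emph{isotropic fibration} is a morphism $f\colon\bS^\infty\to\bY$ to a derived smooth Artin stack, together with a null-homotopy of $\omim$ in $F^2\DR(f)$. Its relative de Rham algebra is an isotropic distribution with $\cL=\bT_f$. The fibration is \emph{Lagrangian} if this distribution is. For $n=-2m$ with $m$ odd, a distribution or a fibration is \emph{negative definite} if $\Re q_x$ pulls back to a negative definite form on $H^m(\cL|_x)$ at every classical point $x$.\end{definition}

The next statement is a form of \cite[Thm.\ 1]{BKSY1}.

\begin{proposition}\label{Criterion} Let $\cL\to\bT$ be a morphism of perfect complexes such that at every classical point $x$
\begin{equation}\tag{$*$}\begin{gathered}H^{<m}(\cL|_x)=0,\qquad H^{>m}(\cL|_x)\xrightarrow{\ \cong\ }H^{>m}(\bT|_x),\\
\dim_\R H^m(\cL|_x)=h(x),\qquad \Re q_x\text{ is negative definite on }H^m(\cL|_x).\end{gathered}\end{equation}
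Then any null-homotopy of the pairing on $\cL$ makes \eqref{Fibre} a fibre sequence. The same holds with $\bT$ replaced by its pull-back to a stack over $\bS^\infty$.\end{proposition}
\begin{proof} By $(*)$ the space $H^*(\cL|_x)$ is a subspace of half the dimension in $H^*(\bT|_x)$, and the null-homotopy shows that it is isotropic. So the pairing identifies the quotient with the dual of the subspace. Hence the map from the cone of the anchor to $\cL^\vee[n]$ is a quasi-isomorphism at each classical point. Both complexes are perfect, so it is an equivalence.\end{proof}

\begin{remark} On a scheme, a fibration satisfying $(*)$ defines a purely derived foliation in the sense of \cite{BKSY1}. Indeed, the anchor is injective on cohomology at $x$. So a relative minimal model over a minimal model of $\bY$ is itself minimal, and on it the distribution is a quotient of the de Rham algebra.\end{remark}

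\subsection{The obstruction}

\begin{proposition}\label{Necessary} Let $\bS$ be any $-2m$-shifted symplectic derived Artin stack. If $\bS^\infty$ has a negative definite Lagrangian distribution, then $\Aut(x)$ acts on $H_x$ through a finite group for every $x\in\bS(\C)$.\end{proposition}
\begin{proof} The image $I\subseteq H_x$ of $H^m(\cL|_x)$ is an $\Aut(x)$-invariant real subspace. By the long exact sequence of \eqref{Fibre} it equals its own orthogonal for $\Im q_x$. So $\dim_\R I=h(x)$, and $q_x|_I$ is real and negative definite. As $q_x$ is positive definite on $iI$, we have $H_x=I\oplus iI$. Thus the image of $\Aut(x)$ in $GL(H_x)$ lies in the compact group $O(I)$. This image is a closed complex algebraic subgroup, so it is finite.\end{proof}

\begin{corollary}\label{Perf} Let $X$ be a smooth projective Calabi--Yau $4$-fold. The stack of perfect complexes on $X$ has no negative definite Lagrangian distribution. Neither does its open substack of sheaves of length $2$.\end{corollary}
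\begin{proof} At $x=\cO_p^{\oplus2}$ we have $H_x=\Ext^2(x,x)=\mathfrak{gl}_2\otimes\Lambda^2T_pX$, and $GL_2(\C)$ acts by conjugation.\end{proof}

\begin{remark} Dropping negative definiteness does not help in general. Let $\Pi$ be a plane in the Fermat sextic $4$-fold. Then $\chi(\cO_\Pi,\cO_\Pi)=\Pi\cdot\Pi=21$, so $e=\dim\Ext^2(\cO_\Pi,\cO_\Pi)$ is odd by Serre duality. At $x=\cO_\Pi^{\oplus 2}$ the invariant Lagrangian $I$ would meet the isotypic orthogonal summand $\mathfrak{sl}_2(\C)^{\oplus e}\subset H_x$ in real dimension $3e$. This is impossible, since $\mathfrak{sl}_2(\C)$ is an irreducible real representation of dimension $6$.\end{remark}

\section{Strict distributions on equivariant charts}\label{S2}

Here we describe the local fibrations by sub-bundles of one generating bundle, and prove that these sub-bundles form a soft sheaf. The charts need not be minimal or in Darboux form.

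\subsection{Charts and quadratic forms}

\begin{definition}\label{DefChart} A \emph{chart} on $\bS$ consists of a complex reductive group $G$, a dg algebra $A$ with invariant differential, freely generated by finite dimensional representations $(T^k)^*$ of $G$ in degrees $-k\leq0$, and a smooth morphism $[\Spec A/G]\to\bS$.\end{definition}

Let $A(k)\subseteq A$ be the dg subalgebra generated in degrees $\geq-k$. Put
\[U:=T^0,\qquad E:=T^m,\qquad F:=T^{m+1}.\]
We use the same letters for representations and for the trivial bundles they define on $U$. Let $y_j$, $z_l$ be bases of $E^*$, $F^*$. The differential of the generators of degree $-1$ is a map $s\colon U\to T^1$, and $Z:=s^{-1}(0)$ is the set of classical points. Reducing the differential of $\bT_A$ modulo the generators of negative degree gives equivariant bundle maps on $U$
\[T^{m-1}\xrightarrow{\ a\ }E\xrightarrow{\ t\ }F.\]
For $x\in Z$ the complex $T^\bullet_x$ computes $H^k(\bT_\bS|_x)$ for $k\geq1$. In particular $H_x=\ker t_x/\im a_x$. If $e$ is the relative dimension of $\Spec A\to\bS$, self-duality of $\bT_\bS|_x$ gives
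\[r(x):=h(x)+2\rk_\C t_x=\chi(\bT_\bS|_x)-2\chi(T^{\leq m})+2e.\]
So $r$ is locally constant on $Z$.

Let $\Gamma$ be either $G$ or a maximal compact subgroup of $G$. Let $\pi\colon U\to Q$ be the affine quotient with its analytic topology in the first case, and the orbit space in the second. Preimages of subsets of $Q$ are called \emph{saturated}. We need three standard facts. For $\Gamma=G$ the second is in \cite{Ne} and the third follows from the slice theorem \cite{Lu}.
\begin{enumerate}[label=(Q\arabic*)]
\item Finitely many invariant real polynomials embed $Q$ as a closed subset of a Euclidean space. So covers by saturated open sets have invariant smooth partitions of unity.
\item Each fibre of $\pi$ contains a unique closed orbit, lying in the closure of every orbit in the fibre. Every invariant open neighbourhood of it contains a saturated one.
\item If $\Gamma x$ is closed, then $\Gamma_x$ is reductive or compact, and a saturated open neighbourhood of $x$ has a smooth equivariant retraction onto $\Gamma x$.
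\end{enumerate}
By (Q3), $\Gamma_x$-invariant subspaces, maps and forms in the fibres at $x$ \emph{spread out} to $\Gamma$-invariant ones over that neighbourhood.

For an invariant open $O\subseteq U$ let $\cA$ and $\cA(k)$ be the dg $C^\infty$-rings over $O$ defined by $A$ and $A(k)$. Since $m$ is odd, $2$-forms of degree $-2m$ on $\cA$ relative to $\cA(m-1)$ are the same as smooth families of real quadratic forms on $E$. The same holds for $A$, with polynomial families of complex forms.

\begin{definition} A smooth family of real quadratic forms on $E$ over $O$ is \emph{negligible} if it equals $\delta\eta$, where $\eta$ is a $\Gamma$-invariant $2$-form relative to $\cA(m-1)$ with $d\eta=0$.\end{definition}

Negligible forms are coboundaries in $F^2\DR$, and they make up a module over invariant functions. They vanish on $\ker t_x$ for $x\in Z$, since a coboundary vanishes on cocycles. Taking for $\eta$ a real form of type $dz\,dy$, we see that
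\begin{equation}\label{Beta}v\longmapsto\beta(tv,v)\quad\text{is negligible}\end{equation}
for every invariant smooth family of real bilinear maps $\beta\colon F\times E\to\R$.

\begin{proposition}\label{Quadratic} On each chart there is a $G$-invariant polynomial family $q$ of complex quadratic forms on $E$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It represents the class of $\om$ in $F^2\DR$ of the morphism
\[[\Spec A/G]\longrightarrow[\Spec A(m-1)/G].\]
For $x\in Z$ its restriction to $\ker t_x$ is the pull-back of $q_x$.
\item If $m=1$, then $q(s)=0$ on $U$.
\item Up to forms with negligible real and imaginary parts, $q$ does not depend on choices and commutes with pull-back along morphisms of charts over $\bS$.
\end{enumerate}\end{proposition}
\begin{proof} The cohomology of $\DR(A)$ vanishes in negative degrees and consists of the locally constant functions in degree $0$ (\cite{Em}; see \cite[\S5.2]{BBJ}). So the image of $\om$ in $H^{2-2m}\DR(A)$ is zero. For $m=1$ this is seen by restricting to points. Hence $[\om]$ is the boundary of a unique class in $H^{1-2m}(\DR(A)/F^2)$. By uniqueness this class is $G$-invariant, and the Reynolds operator gives an invariant representative $(\Phi,\phi)$:
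\[\Phi\in A^{1-2m},\quad\phi\in(\Omega^1_A)^{-2m},\qquad\delta\Phi=0,\quad d\Phi+\delta\phi=0,\quad[\om]=[d\phi].\]
Define $q$ as the image of $d\phi$ in $\Omega^2_{A/A(m-1)}$.

As $G$ is reductive, the complex in (i) is the invariant part of $F^2\DR(A/A(m-1))$, which is a direct summand. So equality of classes can be checked after forgetting the action, and (i) follows. Another invariant representative changes $\phi$ by $dg+\delta\gamma$ with $g,\gamma$ invariant, and so changes $q$ by $-\delta d\gamma$. Together with the uniqueness of the class of $(\Phi,\phi)$ this gives (iii).

Let $m=1$, so that $\delta y_j=s_j$, $\delta z_l=\sum_jt_{lj}y_j$ and $t(s)=0$. Consider the $A^0$-algebra map $\bigoplus_p\Omega^p_{A/A^0}[-p]\to A^0$ that sends $dy_j$ to $-s_j$ and kills the elements of negative total degree. It kills $(\delta+d)y_j=s_j+dy_j$ and $(\delta+d)dz_l=-\sum_j t_{lj}dy_j$, hence all coboundaries. Applying it to $q=(\delta+d)(\Phi+\phi)$ gives $q(s)=0$.\end{proof}

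\subsection{Admissible sub-bundles}

\begin{definition} Let $O\subseteq U$ be open and saturated. A $\Gamma$-invariant smooth real sub-bundle $L\subseteq E|_O$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item at each $x\in Z\cap O$ we have $\dim_\R L_x=r(x)$, and $\Re q$ is negative definite on $L_x\cap\ker t_x$;
\item $\Im q$ agrees on $L$ with a negligible form.
\end{enumerate}
By (Q1) admissible sub-bundles form a sheaf of sets on $Q$. We denote its restriction to $\pi(Z)$ by $\fL_A$.\end{definition}

The points satisfying (A1) form an invariant open subset of $Z\cap O$, because the unit vectors of $L\cap\ker t$ with $\Re q\geq0$ form a closed subset of a sphere bundle. By (Q2), for germs it is therefore enough to check (A1) on closed orbits.

Given $L$, let $\cB_L\subseteq\cA$ be generated by $\cA(m-1)$ and by the sections of the annihilator of $L$, placed in degree $-m$. For degree reasons it is a dg subring. Put
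\[f_L\colon[\Spec\cA/\Gamma]\longrightarrow\bY_L:=[\Spec\cB_L/\Gamma].\]

\begin{proposition}\label{LocalFibration} Let $L$ be admissible. Then $\bT_{f_L}\to\bT$ satisfies $(*)$, and $\omim$ is a coboundary in $F^2\DR(f_L)$. After replacing $O$ by a smaller saturated neighbourhood of $Z\cap O$, the rings $\cA$ and $\cB_L$ have the same classical points.\end{proposition}
\begin{proof} The fibre of $\bT_{f_L}$ at $x$ is $L_x\to T^{m+1}\to T^{m+2}\to\cdots$. By negativity $L_x\cap\ker t_x$ injects into $H_x$. Its dimension is at most $h(x)$, since $\Re q_x$ has signature $(h(x),h(x))$. As $\dim L_x=h(x)+\rk_\R t_x$, this dimension equals $h(x)$ and $t_x(L_x)=t_x(E)$. This is $(*)$.

By Prop.\ \ref{Quadratic}(i) and functoriality, $\omim$ is represented in $F^2\DR(f_L)$ by $\Im q|_L$. By (A2) this is $(\delta+d)\eta$ for an invariant relative $2$-form $\eta$.

The last claim is clear for $m>1$. For $m=1$ the classical points of $\cB_L$ are the $u\in O$ with $s(u)\in L_u$. We claim that the invariant set $\{u: 0\neq s(u)\in L_u\}$ is closed in $O$. Otherwise it contains a sequence $u_k\to x\in Z$, and we may assume that $s(u_k)/|s(u_k)|$ converges to a unit vector $v\in L_x$. The identities $t(s)=0$ and $q(s)=0$ give $t_xv=0$ and $q(v)=0$, contradicting (A1). Remove this closed set and apply (Q2).\end{proof}

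\subsection{Softness}

We begin with a normal form near a closed orbit. This is where the condition on stabilizers enters.

\begin{proposition}\label{Normal} Let $x\in Z$ have a closed orbit, and suppose that $\Gamma_x$ has compact image in $GL(H_x)$. Over a saturated open neighbourhood $O$ of $x$ there are an invariant decomposition
\[E=B\oplus H\oplus N,\qquad H=H^+\oplus iH^+,\]
with $B,H,N$ complex and $H^+$ real sub-bundles, and an invariant map ${\rm pr}\colon F\to N$, such that
\begin{enumerate}[label=(\roman*)]
\item ${\rm pr}\circ t$ is the projection onto $N$;
\item $q$ is real and positive definite on $H^+$;
\item $B=\im a$ and $B\oplus H=\ker t$ at each $y\in Z\cap O$ with $h(y)=h(x)$.
\end{enumerate}\end{proposition}
\begin{proof} Choose $\Gamma_x$-invariantly a complement $T'$ to $\ker a_x$, a complement $H'$ to $\im a_x$ in $\ker t_x$, a complement $N$ to $\ker t_x$, and a left inverse ${\rm pr}$ of $t_x|_N$. Spread them out. The conditions imposed below are open, invariant and true at $x$, so by (Q2) they hold on a saturated neighbourhood.

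We may assume that ${\rm pr}\circ t|_N$ is invertible, and correct ${\rm pr}$ so that it is the identity. Then $E':=\ker({\rm pr}\circ t)$ is a complement to $N$. Let $B$ and $H$ be the projections of $a(T')$ and $H'$ to $E'$ along $N$. We may assume that $E'=B\oplus H$ and $H\cong H'$. This gives (i). For $y\in Z\cap O$ we have
\[B_y\subseteq\im a_y\subseteq\ker t_y\subseteq E'_y,\qquad\dim_\C E'_y/B_y=h(x),\]
which gives (iii).

A compact subgroup of $O(H_x,q_x)$ is conjugate into the real orthogonal group, so it preserves a real form on which $q_x$ is positive definite. Spreading out $q_x$ and this real form, we get a form $q_0$ on $H$ and a real sub-bundle $H_0^+$. We may assume that the eigenvalues of the $q_0$-self-adjoint operator $u=q_0^{-1}q|_H$ have positive real parts. Then $H^+:=u^{-1/2}H^+_0$ satisfies (ii).\end{proof}

Recall two facts on sheaves of sets on a metrizable space \cite[II.3.3--3.4]{Go}. A section over any subset extends to a neighbourhood of it, and softness is a local property.

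\begin{proposition}\label{SoftChart} Suppose that $\Gamma_x$ has compact image in $GL(H_x)$ for each $x\in Z$ with a closed orbit. Then $\fL_A$ is soft.\end{proposition}
\begin{proof} \emph{Reduction to a stratum.} Regard $h$ as a function on $\pi(Z)$ by evaluating it on closed orbits. It is bounded, and it is upper semi-continuous by (Q2).

A sheaf on a metrizable space is soft if its restrictions to a closed subset $D$ and to the complement of $D$ are soft. Indeed, given a section on a closed set $C$, extend it to $C\cup D$, and then to a closed neighbourhood $D'$ of $C\cup D$. Next extend from $D'\setminus D$ to the complement of $D$, and glue with the section on the interior of $D'$. By induction it is thus enough to show that $\fL_A$ is soft on each level set $\Sigma$ of $h$.

This is a local question. So take a closed orbit $\Gamma x$ over $\Sigma$, and $O$ as in Prop.\ \ref{Normal}. We must extend a section over a compact set $C\subseteq\Sigma\cap\pi(O)$ to all of $\Sigma\cap\pi(O)$. Call $y\in O$ \emph{special} if its orbit is closed and lies over $\Sigma$. Prop.\ \ref{Normal}(iii) applies at special points. The form $q|_{H^+}$ is an invariant metric $\langle\,,\rangle$, and we use it to define norms on $H$.

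\smallskip

\emph{Graphs.} Put $P:=B\oplus H^+$. An invariant complement to $P$ has the form
\begin{equation}\label{Graph}L=\{\varphi w+iw+\kappa w+v+\nu v\;:\;w\in H^+,\ v\in N\}\end{equation}
for unique invariant real linear maps $\varphi\colon H^+\to H^+$, $\kappa\colon H^+\to B$, $\nu\colon N\to P$. Let $L'\subseteq L$ be the part where $v=0$. At a special point $y$ we have $P\subseteq\ker t$, $\Re q\geq0$ on $P$, and $P$ has real codimension $r(y)$. Hence every admissible sub-bundle has the form \eqref{Graph} near the special points of its domain. For any $L$ of this form we have, at special points, $L\cap\ker t=L'$ and
\begin{equation}\label{Value}q(\varphi w+iw+\kappa w)=|\varphi w|^2-|w|^2+2i\langle\varphi w,w\rangle.\end{equation}
So (A1) holds at a special point if and only if $\|\varphi\|<1$ there.

Condition (A2) holds as soon as $\Im q-\theta$ vanishes on $L'$ for some negligible $\theta$. To see this, write $l\in L$ as $l'+v+\nu v$ with $l'\in L'$ and $v={\rm pr}(tl)$. Then
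\[(\Im q-\theta)(l,l)=(\Im q-\theta)(v+\nu v,\;l+l').\]
Extending $l\mapsto l+l'$ by zero on $P$, we see that the right hand side has the form \eqref{Beta}.

\smallskip

\emph{Solving the isotropy equation.} Given $\kappa$ and a negligible $\theta$, define invariant quadratic forms on $H$ by $b:=\Im q|_H$ and
\[c(w_1+iw_2):=(\Im q-\theta)(w_1+iw_2+\kappa w_2),\qquad w_1,w_2\in H^+.\]
At special points $c=b$, because there $\theta$ vanishes on $\ker t$ and $B$ is the radical of $q|_{\ker t}$. Write $\varphi=\alpha+\gamma$ with $\alpha$ skew and $\gamma$ symmetric. Vanishing of $\Im q-\theta$ on $L'$ means that $c(\varphi w+iw)=0$ for all $w$, that is
\begin{equation}\label{Fixed}2\langle\gamma w,w\rangle=(b-c)\big((\alpha+\gamma)w+iw\big).\end{equation}
If $\|\alpha\|<1$ and $\|b-c\|<1/10$, this is the fixed point equation of a contraction of the ball $\|\gamma\|\leq1$ into its interior. It has a unique solution $\gamma(\alpha,c)$ in this ball. The solution is smooth and equivariant in $(\alpha,c)$, and $\gamma(\alpha,b)=0$.

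Thus any invariant quadruple $(\alpha,\kappa,\nu,\theta)$, with $\alpha$ skew, $\|\alpha\|<1$ and $\theta$ negligible, defines an admissible sub-bundle on a saturated neighbourhood of the special points of its domain.

\smallskip

\emph{Extension.} Represent the given section over $C$ by an admissible $L$, and choose $\theta$ as in (A2). By \eqref{Value}, at special points $\varphi$ is skew and of norm $<1$. By (Q2) there is an open set $W\subseteq\pi(O)$ containing $C$, over which $L$ has the form \eqref{Graph} with $\|\alpha\|<1$, $\|\gamma\|<1$ and $\|b-c\|<1/10$. By uniqueness in \eqref{Fixed}, $L$ is defined over $W$ by its quadruple. Multiply the quadruple by an invariant smooth function with values in $[0,1]$, supported over $W$ and equal to $1$ over a neighbourhood of $C$. The new quadruple extends by zero to $O$, and it defines the required extension.\end{proof}

\section{Global Lagrangian fibrations on Artin stacks}\label{S3}

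In this section $t_0\bS$ has affine diagonal and a separated good moduli space $M$, and $\cM=M(\C)$ is second countable. So $\cM$ is metrizable, locally compact and locally finite dimensional. On every chart we take $\Gamma=G$.

\subsection{Atlases}

We need an equivariant version of the atlases of \cite[\S3.1]{BJ}. By \cite[Thm.\ 4.12]{AHR}, $M$ has an \'etale cover by affine schemes $M_i$, $i\in I$, such that $t_0\bS\times_MM_i$ is the quotient of an affine scheme by a reductive group $G_i$. The maps $M_i(\C)\to\cM$ are local homeomorphisms. Allowing repetitions among the $M_i$, choose a locally finite open cover $\{V_i\}$ of $\cM$ with continuous lifts $V_i\to M_i(\C)$.

Let $\bS_i\to\bS$ be the \'etale morphism with truncation $t_0\bS\times_MM_i$. The $G_i$-torsor on $t_0\bS_i$ extends along the Postnikov tower of $\bS_i$, since the obstructions lie in higher cohomology groups of quasi-coherent sheaves, and these vanish. So $\bS_i=[R_i/G_i]$ with $R_i$ affine.

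For a finite non-empty $\sigma\subseteq I$ let $R_\sigma$ be the fibre product over $\bS$ of the $R_i$, $i\in\sigma$. It is affine because the diagonal is. Put $G_\sigma=\prod_{i\in\sigma}G_i$ and $V_\sigma=\bigcap_{i\in\sigma}V_i$. The good moduli space $M_\sigma$ of $t_0[R_\sigma/G_\sigma]$ is the fibre product of the $M_i$ over $M$. The lifts identify $V_\sigma$ with an open subset of $M_\sigma(\C)$. Over this subset $[R_\sigma/G_\sigma]^\infty$ is the part of $\bS^\infty$ lying over $V_\sigma$.

\begin{proposition}\label{Atlas} The diagram $\sigma\mapsto R_\sigma$ is represented by a strictly commutative diagram of charts $(A_\sigma,G_\sigma)$ in which, for $\sigma\subseteq\tau$, the map $A_\sigma\to A_\tau$ is induced by the projection of $T^\bullet_\tau$ onto a direct summand $T^\bullet_\sigma$.\end{proposition}
\begin{proof} Representations of $\prod_{i\in I}G_i$ form a semisimple category. So we can rectify $\sigma\mapsto\cO(R_\sigma)$ to a strict diagram of dg algebras $A'_\sigma$ in this category. Passing to invariants of the other factors, we may assume that only $G_\sigma$ acts on $A'_\sigma$.

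For each $\rho$ choose a finite dimensional $G_\rho$-submodule $P^0_\rho\subseteq(A'_\rho)^0$ generating the algebra $H^0(A'_\rho)$. Let $A_\sigma(0)$ be free on $\bigoplus_{\rho\subseteq\sigma}P^0_\rho$. Suppose that we have a map of diagrams $A_\sigma(k-1)\to A'_\sigma$ whose cones have cohomology in degrees $\leq-k$. By noetherianity $H^{-k}$ of each cone is finitely generated over $A_\sigma(0)$. For each $\rho$ choose a finite dimensional $G_\rho$-module $P^k_\rho$ of cocycles generating it. Adjoin to $A_\sigma(k-1)$ the generators $\bigoplus_{\rho\subseteq\sigma}P_\rho^k$ in degree $-k$, with the differential and the map to $A'_\sigma$ prescribed by these cocycles. This gives a map of diagrams $A_\sigma(k)\to A'_\sigma$ whose cones have cohomology in degrees $\leq-k-1$. Take the union over $k$.\end{proof}

The same argument presents any single affine derived $G$-scheme of finite presentation by an algebra as in Def.\ \ref{DefChart}.

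Let $\{\rho_i\}$ be a partition of unity subordinate to $\{V_i\}$. The open subsets of the $V_\sigma$ on which $\rho_i>\rho_j$ for all $i\in\sigma$, $j\notin\sigma$ form a locally finite cover of $\cM$. Shrinking it, we get closed sets $C_\sigma\subseteq V_\sigma$ whose interiors cover $\cM$, and such that $C_\sigma\cap C_\tau=\emptyset$ unless one of $\sigma,\tau$ contains the other. We call the collection $\{A_\sigma,G_\sigma,C_\sigma\}$ an \emph{atlas}.

\subsection{Gluing}

Write $\fL_\sigma$ for the restriction of $\fL_{A_\sigma}$ to $V_\sigma$. For $\sigma\subseteq\tau$, a section $L_\tau$ of $\fL_\tau$ is a \emph{lift} of a section $L_\sigma$ of $\fL_\sigma$ if the projection $E_\tau\to E_\sigma$ maps $L_\tau$ into the pull-back of $L_\sigma$. A lift of a lift is a lift.

\begin{definition}\label{DefStrict} A \emph{strict negative definite distribution} over $W\subseteq\cM$ is a family of sections $L_\sigma\in\fL_\sigma(W\cap C_\sigma)$ such that $L_\tau$ is a lift of $L_\sigma$ on $W\cap C_\sigma\cap C_\tau$ whenever $\sigma\subseteq\tau$. These form a sheaf $\fL$ on $\cM$.\end{definition}

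\begin{proposition}\label{Lifts} Let $\sigma\subseteq\tau$, and let $L_\sigma$ be a section of $\fL_\sigma$ over $C_\sigma\cap C_\tau$. The sheaf of its lifts on $C_\sigma\cap C_\tau$ is soft.\end{proposition}
\begin{proof} Write $T_\tau^\bullet=T_\sigma^\bullet\oplus J^\bullet$. Both charts are \'etale over $\bS$. So at classical points $J^\bullet$ is a subcomplex with no cohomology in positive degrees. Hence $\ker t_\tau\to\ker t_\sigma$ is surjective there, and its kernel $J':=J^m\cap\ker t_\tau$ has locally constant rank on $Z_\tau$. It follows that
\[r_\tau=\dim_\R(L_\sigma\oplus J^m)-\dim_\R J'.\]
By Prop.\ \ref{Quadratic}(iii) we may use the pull-back of $q_\sigma$ in place of $q_\tau$. So every invariant sub-bundle of $L_\sigma\oplus J^m$ satisfies (A2), and it satisfies (A1) exactly when it is a complement to $J'$ at classical points.

Near a closed orbit $G_\tau x$, spread out an invariant complement $N$ to $J'_x$ in $J^m$ and an invariant left inverse ${\rm pr}$ of $t_x|_N$. Then $\ker({\rm pr}\circ t|_{J^m})$ is an invariant complement to $N$ on a saturated neighbourhood. At classical points it contains $J'$ and has the same rank, so we also denote it by $J'$. Germs of lifts are now the graphs of germs of invariant maps $L_\sigma\oplus N\to J'$. These form a soft sheaf by (Q1), and softness is local.\end{proof}

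\begin{proposition}\label{SoftAtlas} If $\Aut(x)$ acts on $H_x$ through a finite group at every closed point, then $\fL$ is soft.\end{proposition}
\begin{proof} Closed orbits in $Z_\sigma$ map to closed points of $\bS$ with the same stabilizers. So each $\fL_\sigma$ is soft by Prop.\ \ref{SoftChart}.

Let a section of $\fL$ over a closed set $C$ be given. We extend $L_\tau$ from $C\cap C_\tau$ to $C_\tau$ by induction on $|\tau|$. List the proper non-empty subsets $\sigma\subset\tau$ in order of non-increasing size, and extend $L_\tau$ over the sets $C_\sigma\cap C_\tau$ in turn. Suppose that $L_\tau$ is already defined at a point of $C_\sigma\cap C_\tau$ when we reach $\sigma$. Then this point lies in $C$, or in an earlier $C_{\sigma'}$, and in the latter case $\sigma\subset\sigma'$. In both cases $L_\tau$ is a lift of $L_\sigma$ there. So Prop.\ \ref{Lifts} extends $L_\tau$ over $C_\sigma\cap C_\tau$ as a lift of $L_\sigma$. Finally extend it to $C_\tau$ by softness of $\fL_\tau$.\end{proof}

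We have not required the local isotropic structures to agree. The last step of the next proof shows that there is no need to.

\begin{proposition}\label{Glue} A global section of $\fL$ defines a morphism $f\colon\bS^\infty\to\bY$ that satisfies $(*)$, is an equivalence on classical points, and has the structure of a Lagrangian fibration. The stack $\bY$ has tangent amplitude $[-1,m]$.\end{proposition}
\begin{proof} Over the interior of $C_\sigma$, Prop.\ \ref{LocalFibration} gives a morphism $f_\sigma$ from $\bS^\infty$ to $\bY_\sigma:=\bY_{L_\sigma}$. It depends only on the germ of $L_\sigma$ along the classical points. For $\sigma\subseteq\tau$ the lifting condition says that $\cA_\sigma\to\cA_\tau$ maps $\cB_{L_\sigma}$ into $\cB_{L_\tau}$. So over the overlap we get an equivariant morphism
\[g\colon\Spec\cB_{L_\tau}\longrightarrow\Spec\cB_{L_\sigma}.\]
On classical points $g$ agrees with the $G_{\tau\setminus\sigma}$-torsor $R_\tau\to R_\sigma$. By $(*)$ the map $\bT_{f_\tau}\to\bT_{f_\sigma}$ is a quasi-isomorphism at each point. So $g$ also has the same relative tangent complexes as this torsor. By the inverse function theorem $g$ is a surjective submersion, and the map from $G_{\tau\setminus\sigma}\times\Spec\cB_{L_\tau}$ to the fibre product of $g$ with itself is a bijective local equivalence. Thus $g$ is a torsor, and $\bY_\tau\to\bY_\sigma$ is an equivalence over the overlap.

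These equivalences are strictly transitive and commute with the $f_\sigma$, and the indices $\sigma$ occurring at a point of $\cM$ form a chain. So they are a descent datum for the open cover of $\cM$ by the interiors of the $C_\sigma$. It glues the $f_\sigma$ into $f\colon\bS^\infty\to\bY$. The claims about $(*)$, classical points and amplitude hold locally, hence globally.

Consider the sheaf of complexes $\mathcal D\colon W\mapsto F^2\DR(f|_W)$ on $\cM$. Over the interior of $C_\sigma$, germs of invariant smooth functions on $U_\sigma$ are functions on $\bY$, so they act on $\mathcal D$. By (Q1) the cohomology sheaves $\mathcal H^j(\mathcal D)$ are locally modules over soft sheaves of rings, and hence they are soft. As $\cM$ is locally finite dimensional, $\mathcal D$ is the homotopy limit of its truncations $\tau^{\geq-k}\mathcal D$ \cite[\S\S7.2.1, 7.2.3]{HTT}. The hypercohomology spectral sequence of each truncation degenerates, so
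\[H^{n+2}\big(F^2\DR(f)\big)=H^0\big(\cM,\mathcal H^{n+2}(\mathcal D)\big).\]
The class of $\omim$ vanishes locally by Prop.\ \ref{LocalFibration}, so it vanishes. Any null-homotopy is Lagrangian by Prop.\ \ref{Criterion}.\end{proof}

\begin{theorem}\label{Main} Let $m>0$ be odd, and let $(\bS,\om)$ be a $-2m$-shifted symplectic derived Artin stack. Suppose that $t_0\bS$ has affine diagonal and a separated good moduli space, whose space $\cM$ of complex points is second countable. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item At every closed point $x$ the group $\Aut(x)$ acts on $H^m(\bT_\bS|_x)$ through a finite group.
\item $\bS^\infty$ has a negative definite Lagrangian distribution.
\item There is a Lagrangian fibration $\bS^\infty\to\bY$ that satisfies $(*)$ and is an equivalence on classical points, with $\bY$ of tangent amplitude $[-1,m]$.
\end{enumerate}
If they hold, the sheaf $\fL$ of any atlas is soft, and each of its global sections defines a fibration as in (c).\end{theorem}
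\begin{proof} Under (a), $\fL$ is soft by Prop.\ \ref{SoftAtlas}. In particular it has a global section, and Prop.\ \ref{Glue} gives (c). Clearly (c) implies (b), and (b) implies (a) by Prop.\ \ref{Necessary}.\end{proof}

For $m=1$ the stack $\bY$ is quasi-smooth. By \eqref{Fibre} its real virtual dimension is the complex virtual dimension of $\bS$.

\begin{corollary}\label{Semistable} Let $\bS$ be the derived stack of Gieseker semistable sheaves with a fixed Hilbert polynomial on a smooth projective Calabi--Yau $4$-fold. Then $\bS^\infty$ has a negative definite Lagrangian distribution if and only if $\Ext^2(\cF',\cF'')=0$ whenever $\cF'\oplus\cF''$ is a point of $\bS$.\end{corollary}
\begin{proof} Rescaling $\cF'$ acts on $\Ext^2(\cF',\cF'')$ with non-zero weight, so the condition is necessary by Prop.\ \ref{Necessary}. Conversely, the stack has affine diagonal and a projective good moduli space. Its closed points are the sums $\bigoplus_j\cF_j\otimes\C^{n_j}$ with $\cF_j$ stable and distinct, and their automorphism groups are $\prod_j GL_{n_j}$. Under the condition, $H_x$ is the sum of the spaces $\Ext^2(\cF_j,\cF_j)$ with $n_j=1$. The action on it is trivial, and Thm.\ \ref{Main} applies.\end{proof}

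\begin{example}\label{Doubled} Separatedness cannot be dropped. Let $\mathcal E$ be the line bundle on the affine line with doubled origin whose transition function is the coordinate $x$. Let $\bS$ be the $-2m$-shifted cotangent bundle of the total space of $\mathcal E[-m]$. Then $H_x=\mathcal E_x\oplus\mathcal E_x^*$ with the evaluation form. In a local frame its negative definite real forms are $\{(w,-c\bar w)\}$ with $c>0$, so they correspond to Hermitian metrics on $\mathcal E_x$. For a negative definite Lagrangian distribution the spaces $H^m(\cL|_x)$ have constant dimension, so they form a vector bundle and define a continuous metric. But no two positive continuous functions on $\C$ satisfy $c_1=|x|^2c_2$ on $\C^*$.\end{example}

\section{Reduction to compact subgroups}\label{S4}

For compact $\Gamma$ the hypothesis of Prop.\ \ref{SoftChart} always holds. To use this we cut the whole space out of a single chart by smooth equations.

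\begin{proposition}\label{Affine} Let $R$ be a derived scheme of finite type with an action of a reductive group $G$, and let $K\subseteq G$ be a maximal compact subgroup. Assume that
\begin{enumerate}[label=(\alph*)]
\item $t_0R$ has an equivariant locally closed embedding into $\PP(V)$ for a representation $V$ of $G$, or
\item $G$ is trivial and $R$ is separated.
\end{enumerate}
Then there are a smooth equivariant morphism $\Spec A\to R$ with $A$ as in Def.\ \ref{DefChart}, a $K$-invariant open set $O\subseteq U$, a smooth equivariant map $\psi\colon O\to\cN$ to a $K$-manifold, and an invariant closed submanifold $\Delta\subseteq\cN$, such that
\[\Spec\cA\times_\cN\Delta\longrightarrow R^\infty\]
is an equivalence.\end{proposition}
\begin{proof} By the inverse function theorem it is enough to arrange the following. For each $x\in R(\C)$, the fibre of $\Spec A$ over $x$ contains exactly one point of $\psi^{-1}(\Delta)$, and at this point $\psi$ maps the tangent space of the fibre isomorphically onto the normal space of $\Delta$.

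(a) Fix a $K$-invariant Hermitian metric on $V$, and let $z\mapsto z^*$ be the resulting antilinear map $V\to V^*$. Choose $k>0$ so that the boundary of $t_0R$ in $\PP(V)$ is cut out by the space of all forms of degree $k$ vanishing on it. The orthogonal projector onto this space is $K$-invariant, hence $G$-invariant. Regard it as a polynomial $P$ of bidegree $(k,k)$ on $V\times V^*$. Then $P(z,\cdot)=0$ for $z$ in the boundary, and $P(z,z^*)>0$ for $z\in R(\C)$.

Let $\cN\subseteq\PP(V)\times\PP(V^*)$ be the smooth affine variety $\{P\neq0\}$, and let $\Delta$ consist of its points of the form $(z,z^*)$. The open subscheme $\{P\neq0\}$ of $R\times\PP(V^*)$ has truncation closed in $\cN$. So it is affine, and we present it as $\Spec A$. Embed $\cN$ as a closed subvariety of a representation, and extend the map $Z\to\cN$ to an equivariant polynomial map from $U$ to this representation. Composing with a $K$-equivariant tubular retraction onto $\cN$ gives $\psi$ on a neighbourhood $O$ of $Z$. The fibre over $z$ is mapped onto an open subset of $\{z\}\times\PP(V^*)$, which meets $\Delta$ transversally in the single point $(z,z^*)$.

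(b) Let $\mathcal C$ be the ring of complex functions on $R(\C)$ that are locally restrictions of smooth functions on affine spaces. Choose a finite affine cover $\{R_i\}$ of $t_0R$ and a subordinate partition of unity $\rho_i\in\mathcal C$. The homomorphisms $\cO(R_i)\to\mathcal C[\rho_i^{-1}]$, $g\mapsto(\rho_ig)/\rho_i$, glue to a morphism $\Spec\mathcal C\to t_0R$. It factors through $\Spec\mathcal C_0$ for a subalgebra $\mathcal C_0$ with finitely many generators $u=(u_1,\dots,u_e)$. Thus $\Spec\mathcal C_0$ is a closed subscheme of $t_0R\times\mathbb A^e$ containing the graph of $u$.

An affine closed subscheme of a separated scheme of finite type over $\C$ has an affine \'etale neighbourhood. This is a special case of the local structure theorem of \cite{AHHR}. So there is an \'etale morphism $\Spec A\to R\times\mathbb A^e$ to which the graph of $u$ lifts continuously. Let $w$ be the coordinate on $\mathbb A^e$, and extend $w-u$ from $Z$ to a smooth map $\psi\colon U\to\cN:=\C^e$. Put $\Delta=\{0\}$. The map $Z\cap\psi^{-1}(0)\to R(\C)$ is a local homeomorphism, so the lifted graph is open in its source. Choose $O$ meeting $Z\cap\psi^{-1}(0)$ in the lifted graph only. On the fibre over $x$ we have $\psi=w-u(x)$, which is a local diffeomorphism.\end{proof}

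\begin{theorem}\label{Compact} Let $m>0$ be odd, and let $\bS=[R/G]$ be $-2m$-shifted symplectic, with $R,G,K$ as in Prop.\ \ref{Affine}(a). Let $p\colon[R^\infty/K]\to\bS^\infty$ be the projection. There is a $K$-equivariant morphism $R^\infty\to Y$, bijective on classical points, to a derived manifold of tangent amplitude $[0,m]$, with the following property. The morphism $f\colon[R^\infty/K]\to[Y/K]$ has an isotropic structure for $p^*\omim$, and $\bT_f\to p^*\bT$ is Lagrangian and negative definite.\end{theorem}
\begin{proof} The algebra $A$ of Prop.\ \ref{Affine} is a chart on $\bS$. Prop.\ \ref{SoftChart} with $\Gamma=K$ gives an admissible $L$ on a neighbourhood of $Z$. Shrink $O$ as in Prop.\ \ref{LocalFibration}, and put $Y:=\Spec\cB_L\times_\cN\Delta$. Then $f$ is a base change of $f_L$. So it is bijective on classical points, it inherits an isotropic structure, and $\bT_f\to p^*\bT$ satisfies $(*)$. Apply Prop.\ \ref{Criterion}.\end{proof}

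\begin{example} On a smooth projective Calabi--Yau $4$-fold, the stack of $k$-regular sheaves $\cF$ with a fixed Hilbert polynomial is $[R/GL_N]$. Here $R$ is the frame bundle of $H^0(\cF(k))$, and $t_0R$ is open in a $Quot$-scheme. Thm.\ \ref{Compact} gives a $U(N)$-equivariant fibration of all of $R^\infty$ over a quasi-smooth derived manifold. Every bounded family of sheaves lies in a finite disjoint union of such stacks.\end{example}

\section{Other shifts}\label{S5}

We now consider the remaining residues of $n$ modulo $4$. For $n\equiv1$ the fibration is holomorphic on a chart, and it is the isotropic structure that has to be chosen over $\R$.

\begin{proposition}\label{One} Let $n=-2m-1$ with $m>0$ odd, and let $\bS$ be a separated $n$-shifted symplectic derived scheme of finite type. Then there is a Lagrangian fibration $f\colon\bS^\infty\to\bY$, bijective on classical points, with $\bY$ of tangent amplitude $[0,m]$.\end{proposition}
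\begin{proof} Apply Prop.\ \ref{Affine}(b), and keep the notation $E,F,a,t$. Let $f$ be the base change of $\Spec\cA\to\Spec\cA(m)$ along $\Delta\to\cN$. The complex $F^2\DR(A/A(m))$ lives in total degrees $\leq-2m$, while $\om$ has total degree $1-2m$. So $\om$ restricts to zero, which gives a complex isotropic structure $\lambda_0$. Let $\kappa$ be the imaginary part of a Hermitian metric on $F$. Since $m+1$ is even, the skew form $\kappa$ is a real relative $2$-form of the top total degree $-2m$, and hence a cocycle. We claim that the isotropic structure $\Im\lambda_0+\kappa$ on $f$ is Lagrangian.

This can be checked at each classical point $x$. Divide $T^\bullet_x$ by the tangent space to the fibre of $\Spec A\to\bS$, which lies in degree $0$. The quotient $S^\bullet$ is a model for $\bT_\bS|_x$, and $\bT_f|_x=S^{>m}$. Represent the symplectic pairing by a complex bilinear cocycle $\varpi$ on $S^\bullet$. It vanishes on $S^{>m}$ for degree reasons, and $\lambda_0$ becomes a complex bilinear form on $F$. Changing $\varpi$ by a coboundary, we may assume that this form is zero. As $m$ is odd, the component of the equation $\delta\varpi=0$ on $E\times E$ reads
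\begin{equation}\label{Skew}\varpi(u,tu)=0,\qquad u\in E.\end{equation}

We must show that $H^k(S^{\leq m})$ is paired perfectly with $H^{2m+1-k}(S^{>m})$. For $k<m$ this is the non-degeneracy of $\om$. For $k=m$ the two spaces are $E/\im a$ and $\ker(F\to T^{m+2})$. They have equal dimensions, because $H^m(S^\bullet)$ and $H^{m+1}(S^\bullet)$ do. The pairing is
\[(u,v)\longmapsto\Im\varpi(u,v)\pm\kappa(tu,v).\]
Let $u$ be in its left kernel, and take $v=i\,tu$. By \eqref{Skew} and complex linearity we get $\kappa(tu,i\,tu)=0$, so $tu=0$. Then $u$ is a class in $H^m(S^\bullet)$ orthogonal to $H^{m+1}(S^\bullet)$, and so it is zero.\end{proof}

For the last two residues there is a topological obstruction. Let $S$ be a compact manifold mapping to $\bS^\infty$. By \eqref{Fibre}, a Lagrangian distribution gives
\begin{equation}\label{KO}[\bT|_S]=\big(1+(-1)^n\big)[\cL|_S]\quad\text{in }KO(S).\end{equation}
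In particular the total Stiefel--Whitney class of $\bT|_S$, which is $c(\bT_\bS|_S)$ modulo $2$, is a square. If $S$ is $\PP^1$ or $\PP^1\times\PP^1$, every class of positive degree in $H^*(S,\mathbb Z/2)$ has square zero. So in these cases all Chern classes of $\bT_\bS|_S$ of positive degree must be even.

\begin{example}\label{Zero} Let $n=-2m$ with $m>0$ even, and let $S=\PP^1\times\PP^1$. Since $H^2(\cO_S)=0$, the Serre construction gives a vector bundle $\mathcal E$ that is an extension of the ideal sheaf of a point by $\cO_S$. It has trivial determinant and $c_2(\mathcal E)=1$. Let $\mathcal P$ be its $SL_2$-bundle of frames. The graded variety $T^*[n]\mathcal P\times\C^2[-m]$, with zero differential, has a strict $n$-shifted symplectic form. The group $SL_2$ acts freely, and the moment map is a submersion. Let $\bS$ be the symplectic reduction. Locally on $S$ it is $T^*[n]S\times\C^2[-m]$. We have $t_0\bS=S$ and
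\[[\bT_\bS|_S]=[T_S]+[\mathcal E]+[T_S^*].\]
Modulo $2$ this gives $c(\bT_\bS|_S)=c(T_S)^2c(\mathcal E)=c(\mathcal E)$. So $c_2$ is odd, and there is no Lagrangian distribution.\end{example}

\begin{example}\label{Three} Let $n=-2m-1$ with $m\geq0$ even. Let $\bS_0$ be the spectrum of $\C[x,y,\xi,\eta]$, with generators of degrees $0,-m,n,-m-1$, where
\[\delta x=\delta y=0,\qquad\delta\xi=y^2,\qquad\delta\eta=2xy,\qquad\om=dx\,d\xi+dy\,d\eta.\]
This is the derived critical locus of $xy^2$. Setting $y=\eta=0$ defines a morphism $T^*[n]\mathbb A^1\to\bS_0$ that preserves the forms and is an equivalence over $x\neq0$. Use it to glue $\bS_0$ to $T^*[n](\PP^1\setminus\{0\})$. The result $\bS$ is $n$-shifted symplectic, and its truncation is a projective curve with reduction $\PP^1$. For $m=0$ it is a derived version of \cite[Ex.\ 2.39]{Joy}.

Restrict the tangent map of $T^*[n]\PP^1\to\bS$ to $\PP^1$. Its cone is acyclic away from $0$, and near $0$ it is a shift of $\cO\xrightarrow{2x}\cO$. Hence $c_1(\bT_\bS|_{\PP^1})=4\pm1$ is odd, and there is no Lagrangian distribution.\end{example}

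\begin{theorem}\label{Shifts} For an integer $n<0$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $n\equiv1$ or $2\pmod4$.
\item For every separated $n$-shifted symplectic derived scheme $\bS$ of finite type, $\bS^\infty$ has a Lagrangian fibration that is bijective on classical points.
\item For every $n$-shifted symplectic derived scheme $\bS$ with projective truncation, $\bS^\infty$ has a Lagrangian distribution.
\end{enumerate}\end{theorem}
\begin{proof} Thm.\ \ref{Main} and Prop.\ \ref{One} show that (a) implies (b). Clearly (b) implies (c). Examples \ref{Zero} and \ref{Three} show that (c) implies (a).\end{proof}

\end{document}
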